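\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Ah}{\widehat{A}}

\begin{document}
\title{Unique Self-Assembly of Squares in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a two-handed tile system can build a square if it must be \emph{directed}, meaning that it has a single terminal assembly. Adleman, Cheng, Goel and Huang asked in 2001 whether the attachment of large assemblies can break the $\Omega(n)$ time bound for uniquely assembling an $n\times n$ square. Chen and Doty proved that it cannot for a subclass of the directed systems, the partial order systems. They also built certain rectangles in time $O(n^{4/5}\log n)$ with a system that is not directed. We answer the question affirmatively in their kinetic model. For every large $n$, a directed system at temperature 2 with $\polylog n$ tile types assembles the $n\times n$ square in expected time $n^{5/7}\polylog n$. The construction lets long rods compete for binding sites that form a Sidon set, so that any two rods fix the position of the next piece. We also show that such a speedup depends on large assemblies moving quickly. If diffusion slows in inverse proportion to diameter, a directed system needs time $\Omega(D/\log^3 D)$ to grow an assembly of diameter $D$ from a tile that occurs in it once.
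\end{abstract}

\section{Introduction}

\subsection{Self-Assembly.}
In algorithmic self-assembly, a structure is specified by a set of small components and by the rules under which they stick together. The components are mixed and then left alone. Two basic costs of such a design are the number of different components and the time until the structure is finished. This paper is about time, for the standard benchmark of the $n\times n$ square.

\subsection{Assembly Time with One Hand and with Two.}
In Winfree's abstract tile assembly model~\cite{Win}, square tiles attach one at a time to a seed. Adleman, Cheng, Goel and Huang~\cite{ACGH} showed that the optimal time to assemble an $n\times n$ square in this model is $\Theta(n)$. The \emph{two-handed} or \emph{hierarchical} model (2HAM) allows any two assemblies to attach, so pieces of the square can be prepared in parallel. Adleman et al.\ asked whether this can make the unique assembly of a square faster than linear.

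Chen and Doty~\cite{CD} made the question precise using mass-action kinetics. Their model exposes a basic difficulty. An assembly of $L$ tiles has concentration at most $1/L$. A given binding site therefore waits about $L$ time units for a rod of length $L$, and single tiles could have covered that distance just as quickly.

\subsection{Fast Assembly of a Unique Product.}
A system is \emph{directed} if it has only one terminal assembly. Chen and Doty proved an $\Omega(D)$ bound, where $D$ is the diameter of that assembly, for the directed systems in which bonded tiles always arrive in a consistent order. These are called \emph{partial order systems}. A side condition in their theorem was shown to be automatic by Chen, Doty, Ma\v{n}uch, Rafiey and Stacho~\cite{CDMRS}. In the other direction, Chen and Doty assembled an $n\times o(n)$ rectangle in time $O(n^{4/5}\log n)$ for infinitely many $n$. Their idea, which we also use, is to offer many binding sites at once and to proceed as soon as a few are filled. Their system is not directed.

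This left open whether any directed system can beat linear time, for squares or for any other shape. Directedness is a severe restriction here. Random early arrivals must drive the growth, and yet they must leave no trace in the result.

\subsection{Our Results.}
We give a directed system that assembles the $n\times n$ square in expected time $n^{5/7}\polylog n$. Thus the linear bound of~\cite{ACGH} can be broken with unique assembly, and the partial order hypothesis in~\cite{CD} cannot be weakened to directedness. The exponent is also smaller than the $4/5$ obtained in~\cite{CD} without directedness. We do not claim that $5/7$ is optimal.

Chen and Doty suggested that a linear lower bound might return if the slow diffusion of large assemblies were taken into account. We confirm this for directed systems, up to a factor of $\log^3 D$, when diffusion rates are inversely proportional to diameter. Table~\ref{tab} compares these results with earlier work.

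\subsection{Outline.}
Section~\ref{sec:defs} defines the model and its kinetics. Section~\ref{sec:square} gives the construction and proves that it is directed and fast. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:future} lists open questions.

\begin{table}[ht]
\centering\small
\caption{Bounds on expected assembly time.}\label{tab}
\smallskip
\begin{tabular}{lllll}
\hline
Shape & Systems & Rate constants & Time & Reference\\
\hline
$n\times n$ square & seeded, directed & uniform & $\Theta(n)$ & \cite{ACGH}\\
diameter $D$ & 2HAM, partial order & uniform & $\Omega(D)$ & \cite{CD,CDMRS}\\
$n\times o(n)$ rectangle & 2HAM, not directed & uniform & $O(n^{4/5}\log n)$ & \cite{CD}\\
\hline
$n\times n$ square & 2HAM, directed & uniform & $n^{5/7}\polylog n$ & Theorem~\ref{thm:square}\\
diameter $D$ & 2HAM, directed & diffusion-limited & $\Omega(D/\log^3D)$ & Theorem~\ref{thm:lower}\\
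\hline
\end{tabular}
\end{table}

\section{Definitions and Model}\label{sec:defs}

\subsection{Tiles and Assemblies}
\paragraph{Tiles.} A \emph{tile type} is a unit square, which may not be rotated, with at most one \emph{glue} on each side. A glue has a label and a positive integer \emph{strength}. Adjacent tiles share a \emph{bond} of that strength if their abutting sides carry the same glue.

\paragraph{Assemblies.} An \emph{assembly} $A$ is a placement of tiles on a finite, nonempty, connected subset of $\mathbb Z^2$. A \emph{subassembly} is a restriction of $A$ that is itself an assembly. We write $|A|$ for the number of tiles, and $\diam A$ for the side length of the smallest axis-parallel square containing them. Thus $|A|\ge\diam A\ge1$. A \emph{species} is an assembly considered up to translation.

\subsection{Two-Handed Assembly Model (2HAM)}
A \emph{system} $\Gamma=(T,\tau)$ consists of a finite set $T$ of tile types and a positive integer \emph{temperature} $\tau$. Two assemblies \emph{attach} if they are disjoint and the bonds between them have total strength at least $\tau$.

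\begin{definition}[Producible and directed]
Single tiles are \emph{producible}, and so is the union of two producible assemblies that attach. A producible assembly is \emph{terminal} if no producible assembly attaches to it. The system is \emph{directed} if it has finitely many producible species and exactly one terminal species $\Ah$.
\end{definition}

In a directed system every producible assembly can grow into a translate of $\Ah$.

\subsection{Assembly Time}
We use the model of~\cite{CD}. Each tile type $a$ has an initial concentration $C(a)\ge0$, with $\sum_a C(a)\le1$, and larger species start at concentration zero. Each way of attaching two species $A,B$ is a reaction with rate constant $\kappa(A,B)$. The concentrations satisfy
\begin{equation}\label{eq:ode}
\frac{d}{dt}c_t(E)=\frac12\sum_{(A,B,v)}\kappa(A,B)\,c_t(A)\,c_t(B)\;-\;c_t(E)\sum_{(B,v)}\kappa(E,B)\,c_t(B).
\end{equation}
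Here we fix one representative of each producible species. The first sum is over triples for which $B+v$ attaches to $A$ and produces a translate of $E$. The second is over pairs for which $B+v$ attaches to $E$. The total amount of each tile type is conserved, and in particular $\sum_A|A|\,c_t(A)\le1$.

\begin{definition}[Assembly time]
Fix a tile type $s$, the \emph{seed}. Let $X_t$ be the Markov process that starts as a copy of $s$ at the origin and in which each producible assembly $B$ that attaches to $X_t$ is added at rate $\kappa(X_t,B)\,c_t(B)$. Different translates of a species count separately. The \emph{assembly time} is the expected time until $X_t$ is terminal.
\end{definition}

The standard model has $\kappa=1$, and we assume this everywhere except in Section~\ref{sec:lower}.

\section{Unique Assembly of Squares in Sublinear Time}\label{sec:square}

\begin{theorem}\label{thm:square}
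For every sufficiently large $n$ there is a directed system $\Gamma=(T,2)$ with $|T|=\polylog n$ whose terminal assembly is an $n\times n$ square. For suitable concentrations, and a seed that occurs once in the square, its assembly time is at most $n^{5/7}\polylog n$.
\end{theorem}

\paragraph{Overview.} We ignore logarithmic factors in this paragraph. Rods of length $L$ form in solution at concentration about $1/L$. The growing square offers $p$ sockets for them, so two rods arrive after time about $L/p$. A second prefabricated piece, the \emph{collector}, has one strength-1 glue for the far end of each of the $p$ rods. It can attach as soon as any two rods are present. The sockets form a Sidon set, so any two rods hold the collector in the same position. The remaining rods fill their places later. We use a collector of size $b\approx p^{3/2}$ and take $L=pb$. A signal then crosses distance $L$ in time $b$, and so it crosses the square in time $n/p$. Making the rods and filling the gaps takes time $L\approx p^{5/2}$. The two costs balance at $p\approx n^{2/7}$.

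Testing a distance with two widely separated strength-1 glues is an established two-handed technique~\cite{Cannon,Chalk}. Here one piece performs this test for all pairs of sockets at once. The bookkeeping is done by blocks of tiles that compute, in the manner of~\cite{RW,SW}. We specify these blocks in full, because we must control everything they can do in solution.

\subsection{Cells}

Let $\lambda=\polylog n$ be a large odd integer, to be fixed below. Write $n=(N-1)\lambda+\lambda'$ with $\lambda'$ odd and $\lambda\le\lambda'<3\lambda$. Divide the square into an $N\times N$ array of \emph{cells}. The last row and column of cells have thickness $\lambda'$, and the others have thickness $\lambda$. Each cell has one of $O(1)$ \emph{formats}, which records its dimensions, its orientation and its role. It also holds a \emph{word} of $O(\log n)$ bits.

We describe the target assembly $\Ah$ by drawing \emph{arrows} between adjacent tiles. An arrow is an output glue on its tail and an input glue on its head. It is \emph{strong} (strength 2) or \emph{weak} (strength 1). Apart from special \emph{root tiles}, which receive no arrows, each tile receives either one strong arrow or two weak ones.

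\paragraph{Plain Cells.} A plain cell is the \emph{child} of an adjacent cell, its \emph{parent}. We describe a $w\times h$ cell whose parent is to the south. The other orientations are rotations and reflections of this one. Position $(1,1)$ is the southwest corner.
\begin{enumerate}
\item The middle tile of row 1 receives a strong arrow from the parent. Every other tile of row 1 receives weak arrows from its neighbor nearer the middle and from the parent's tile below it.
\item A strong arrow leads from $(1,1)$ to $(1,2)$. From there a \emph{snake} passes through columns $2,\dots,w-1$ of rows $2,\dots,h$, going east in even rows and west in odd rows. Each row of the snake after row 2 begins with a strong arrow from the last tile of the row below. Every other tile of the snake receives weak arrows from its predecessor and from the tile below it.
\item Each remaining tile lies in column 1 or column $w$. It receives weak arrows from the tile below it and from its neighbor in the snake.
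\end{enumerate}
The west, north and east sides display the cell's word on outward weak glues. A tile at distance $d\ge1$ from the middle of the side shows bit $d$ of the word, or $0$ if there is no such bit. The middle tile sends a strong arrow if there is a child on that side, and shows $0$ otherwise.

\paragraph{Special Cells.} There are four other roles. The symbol $\beta$ ranges over $\{0,1,*\}$.
\begin{itemize}
\item A \emph{signal cell} is a plain cell in which one corner tile of the north side shows a weak \emph{signal glue} $\beta$ on that side, in place of its $0$.

\item A \emph{reader} has no parent. Its tile $(1,1)$ receives the signal $*$ from the south and a signal $0$ or $1$ from the west. Every other tile of row 1 receives weak arrows from the west and from below, so the reader sees the word of the cell to its south. The rest is as in a plain cell.

\item A \emph{port cell} has the arrows of a plain cell, but it ignores its parent's word and has no children. The last turn of its snake consists of
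\[z_1=(w-2,h-1),\quad z_2=(w-1,h-1),\quad z_3=(w-1,h),\quad z_4=(w-2,h),\quad z_5=(w-3,h).\]
In a \emph{tip} or \emph{catch} of kind $\beta$, the north side of $z_4$ carries a strength-1 \emph{port glue} $g_\beta$. In a \emph{socket} or \emph{base} of kind $\beta$, the north sides of $z_4$ and $z_5$ carry strength-1 port glues $a_\beta$ and $a'_\beta$. Port glues replace the displayed bits and are not arrows. A tip will face a catch and a socket will face a base, as mirror images, so that their port glues meet.

\item A \emph{root cell} is a $\lambda\times\lambda$ spiral with a format of its own. Its root tile sends strong arrows north and east, and these two neighbors send weak arrows to the fourth tile of a $2\times2$ square. Lines of tiles are then added to the north, west, south, east, north, and so on. Each line starts with a strong arrow from the last tile added. Each further tile of the line receives weak arrows from its predecessor and from the rectangle already built. All four sides display a fixed word and may have children, as in a plain cell.
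\end{itemize}

\paragraph{Glues and Tile Types.} The label of every arrow includes its direction, so an output glue can match only an input glue. A weak arrow within a cell is called \emph{inner}. Its label also contains the format, the position of its head in the cell, and a symbol from a fixed finite alphabet. In port cells and root cells this symbol is constant. The label of a strong arrow names the tile type at its tail. The labels of displayed bits and of signals contain only the direction and the value, and signals are distinct from displayed bits.

A tile type is determined by its input glues, which also determine its format and position. Each root tile has a type of its own. There are therefore $O(\lambda^2)$ types. We let $T$ consist of the types that occur in $\Ah$.

\paragraph{Computation.} Suppose that a cell's word and the formats of its children are computed, from the word and signal it receives, by a Boolean circuit of size $\polylog n$. The inner symbols can carry out this computation. Each column holds one bit, which is copied upward, and the snake carries $O(1)$ bits. Two rows suffice to evaluate a gate or to copy a bit to another column. For large enough $\lambda=\polylog n$, the result is ready in the lowest quarter of the cell. Each later row picks up the value that the next row must hand to the two side columns. The values for the north side are copied to the appropriate columns.

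\paragraph{Dominoes.} No tile other than a root tile meets two strong arrows. We call a strong arrow whose tail is not a root tile, together with its \emph{first} tile (the tail) and \emph{second} tile (the head), a \emph{domino}. The type of either tile determines the other. We will use three facts about the layouts.
\begin{itemize}
\item[(F1)] If a tile receives two weak arrows, then at least one is inner or both are signals.
\item[(F2)] A tile with a port glue has only one port glue and lies in no domino. Each of $z_2,\dots,z_5$ has only one tile type per format.
\item[(F3)] A weak arrow that enters the first tile of a domino at a right angle to the domino is inner or a signal. Its tail is never the second tile of a domino pointing the opposite way.
\end{itemize}
For (F3), note that outside root cells such a tail lies in no domino at all. In a root cell it lies in no domino or in one that points the same way.

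\subsection{Links and the Layout of the Square}

From now on coordinates count cells. Choose a prime $p$ with $n^{2/7}\le p\le2n^{2/7}$, and put
\[
q=\lceil\sqrt p\,\rceil,\quad b=2pq,\quad L=pb,\quad \ell=2\lceil\log_2n\rceil,\quad W=L+b+4,\quad H=3b(\ell+1).
\]
For large $n$ we have $H<W$ and $H+W<N$. The socket positions come from a two-dimensional form of the Sidon sets of Erd\H{o}s and Tur\'an~\cite{ET}. For $0\le i<p$ write $(i^2\bmod p)=qd_i+d_i'$ with $0\le d_i,d_i'<q$, and define
\[P_i=(x_i,y_i)=(2qi+d_i,\;2qi+d_i').\]

\begin{lemma}\label{lem:sidon}
We have $P_0=(0,0)$. Both coordinates of $P_i$ are at most $b-3$, and both increase by at least 3 from $P_i$ to $P_{i+1}$. If $i\ne j$ and $P_j-P_i=P_{j'}-P_{i'}$, then $(i,j)=(i',j')$.
\end{lemma}
\begin{proof}
The coordinates are at most $b-q-1$ and increase by at least $q+1$, and $q\ge2$. Suppose the two differences agree. The digit terms contribute at most $2q-2$ in absolute value to the equation in the first coordinate, so $j-i=j'-i'$. The differences of the digits then agree in both coordinates, which gives $j^2-i^2\equiv j'^2-i'^2\pmod p$. Dividing by $j-i$ gives $j+i\equiv j'+i'\pmod p$. As $p$ is odd, $j=j'$ and $i=i'$.
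\end{proof}

\paragraph{Links.} A \emph{horizontal link} is a rectangle of cells with columns $0,\dots,W-1$ and rows $0,\dots,H-1$. It carries an $\ell$-bit \emph{message} from its \emph{entry} $(0,H-1)$ to its \emph{exit} $(W-1,H-1)$. The entry is a child of the cell to its west. Column 0, the \emph{wall}, is a chain of children running south from the entry. The chain continues to $(1,0)$ and then north through column 1.

The link is divided into \emph{channels} $0,\dots,\ell$, each of $3b$ rows (Figure~\ref{fig}). Channel 0 has kind $*$. For $j\ge1$, the kind of channel $j$ is bit $j$ of the message. Put $e_j=3bj+b$ and $f_j=e_j+y_{p-1}$. All port cells of a channel have the kind of that channel.

\begin{figure}[ht]
\begin{verbatim}
                v ^ . . . . . . s B = = = = = T c # # # 1 R
                v ^ . . . . . . . . . . . . . . . # , , , *
                v ^ . . . s B = = = = = T c # # # # , , , |
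                v ^ . . . . . . . . . . . . # , , , , , , |
                v ^ s B = = = = = T c # # # # , , , , , , |
                v ^ . . . . . . . . . . . . . . . . . . . |
\end{verbatim}
\caption{Schematic of the middle of a channel of kind 1, with the wall at the left. Each socket \texttt{s} holds a rod with base \texttt{B} and tip \texttt{T}. The collector consists of the catches \texttt{c}, the path \texttt{\#} and the signal cell \texttt{1}. The reader is \texttt{R}. Dots are children of their west neighbors, and commas are children of their south neighbors.}\label{fig}
\end{figure}

\paragraph{Rods.} For each $i$, row $e_j+y_i$ has a socket in column $2+x_i$, followed by a \emph{rod} of $L$ cells in columns $3+x_i,\dots,L+2+x_i$. The west end of the rod is a base and its east end is a tip. The cell next to the tip is a root cell, and the other cells of the rod descend from it.

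\paragraph{Collectors.} The \emph{collector} of channel $j$ contains a path through the cells $S_i=(L+4+x_i,\,e_j+y_i)$. The path starts with a root cell at $S_0$ and goes from each $S_i$ first east and then north to $S_{i+1}$. Each $S_i$ also has a catch as its west child, facing the tip of rod $i$. From $S_{p-1}$ the path continues east.
\begin{itemize}
\item If $j\ge1$, it ends at $(W-2,f_j)$ in a signal cell that sends the kind of the channel east.
\item If $j=0$, it goes to $(W-1,f_0)$ and then north to $(W-1,f_1-1)$. It ends there in a signal cell that sends $*$ north.
\end{itemize}
A collector has at most $6b$ cells.

\paragraph{Reader Column.} The cells $(W-1,f_j)$ for $j\ge1$ are readers. Every other cell $(W-1,y)$ with $y>f_1$ is a child of its south neighbor, and it is a signal cell sending $*$ north if a reader lies directly above it. Each signal is placed at the corner that touches tile $(1,1)$ of the reader. Thus the first reader is started by two collectors together, and the exit is reached after the whole message has been read.

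\paragraph{Remaining Cells of a Link.} Each remaining cell, sockets included, is a child of its west neighbor if no collector cell lies west of it in its row of the link. Otherwise it is a child of its south neighbor. The path of a collector only moves east and north, so a chain of south neighbors reaches row $e_j-1$ without meeting the collector. Hence all these cells descend from column 1.

\paragraph{The Square.} A \emph{vertical link} is the reflection of a horizontal link in the diagonal $x=y$. Number the rows and columns of the whole array from $0$, and let $K=\lfloor(N-1-H)/W\rfloor$. Cell $(H-1,H-1)$ is a root cell, and its root tile is the seed $s$. We place the following links, none of which meets the last row or column.
\begin{itemize}
\item The \emph{spine} consists of $K$ vertical links with southwest corners $(0,H+kW)$ for $0\le k<K$.
\item For $0\le m\le K$, \emph{lane} $m$ consists of $K$ horizontal links with southwest corners $(H+kW,mW)$ for $0\le k<K$.
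\end{itemize}
The parent of each entry is then the seed cell or the exit of another link. Every other cell outside the links gets its parent by the first rule that applies:
\begin{enumerate}
\item in a column less than $H$, its east neighbor;
\item in the top row of a lane, its west neighbor;
\item below row $H-1$, its north neighbor;
\item otherwise, its south neighbor.
\end{enumerate}
Following these rules for $O(W)$ steps leads to the seed cell, an exit, a wall, or another cell in the top row of a lane.

\paragraph{Words.} We call rods and collectors \emph{parts}. There are at most twelve parts up to translation, since there are three kinds and two orientations. A cell of a part holds the name of the part and its position relative to the part's root. A cell of a reader column, other than the exit, holds the orientation of the link, its position in the column and the bits read so far. Every other cell holds its coordinates in the array. (Port cells need no word.) The message of a link is the pair of coordinates of its exit, so the exit learns its own word.

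Each word, and the formats of the children, can be computed from the preceding word and signal by arithmetic on $O(\log n)$-bit integers. The required circuits have size $\polylog n$, with a bound that does not depend on $\lambda$. We now fix $\lambda$ accordingly. This completes the definition of $\Ah$ and $T$.

\subsection{The System Is Directed}

A \emph{unit} is a single non-root tile or a domino. A subassembly of $\Ah$ is \emph{closed} if it contains the tail of an arrow whenever it contains the head, except possibly for the arrows $z_3\to z_4$ of port cells. The exception is needed because $z_4$ can arrive early, held by $z_1$ and its port glue. A closed assembly that meets a part contains the root tile of that part.

A \emph{partial part} is a closed subassembly of a part, possibly the whole part. A closed subassembly $X$ of $\Ah$ is \emph{seeded} if it contains $s$ and satisfies two conditions.
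\begin{itemize}
\item[(R)] If $X$ meets a rod, then it contains a bond between that rod and its socket.
\item[(C)] If $X$ meets a collector, then it contains bonds between that collector and two rods.
\end{itemize}
Partial parts and seeded assemblies are called \emph{rooted}. The only input glues that a rooted assembly can expose are those of the arrows $z_3\to z_4$. We call these \emph{exceptional}.

\begin{lemma}\label{lem:units}
If two units attach, the result is a domino. If a unit attaches to a partial part or to a seeded assembly, the result is again a partial part or a seeded assembly, respectively.
\end{lemma}
\begin{proof}
A strong bond between two units forms a domino. Two weak bonds would require two dominoes lying side by side. Dominoes have no port glues, and weak arrows enter only their first tiles. So the dominoes would point in opposite directions, and each first tile would receive an arrow from the other second tile. This contradicts (F3).

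Now let a unit $U$ attach to a rooted assembly $X$. We show that $U$ agrees with $\Ah$, stays within the part if $X$ is a partial part, and keeps $X$ closed. Conditions (R) and (C) are then preserved, since $U$ cannot be the first piece of a part.

Suppose first that $U$ binds to an exceptional glue. By (F2), $U$ contains the correct tile $z_3$ of that cell. Since $X$ contains $z_4$, it contains $z_1$ and all earlier tiles of the snake. If $U$ is the domino $z_2z_3$, then both tails of the arrows into $z_2$ are present. If $U$ is $z_3$ alone, it needs a further bond, and the only possibility is its strong input from $z_2$.

Suppose next that $U$ uses a port glue. By (F2), $U$ is a single tile that also uses one of its two input glues. Both are inner, so $U$ is the correct tile $z_4$ or $z_5$ of a cell that $X$ meets. If it is $z_4$, then $X$ contains $z_1$ or $z_3$, and hence contains $z_1$ in either case. If it is $z_5$, then $X$ is seeded and meets the rod in question. The bond required by (R) must be the one at $z_4$. So $X$ contains $z_4$ and the earlier snake tile below $z_5$. In both cases $X\cup U$ is closed.

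Otherwise $U$ uses only input glues. If it uses a strong one, the label determines the correct tile. If not, it uses both weak inputs of one tile. By (F1), one of the labels shows that this tile has the format and position prescribed by $\Ah$. Its input glues are then those of $\Ah$, and so its type is correct. The second tile, if there is one, is determined by the first. A partial part has at most one signal glue, so it cannot start a reader.
\end{proof}

\begin{lemma}\label{lem:rooted}
If two rooted assemblies attach, then one is seeded, the other is a partial part, and the result is seeded.
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the two assemblies, translated so that they attach. If $Y$ binds to an exceptional glue of $X$, then $Y$ contains the missing tile $z_3$. Both then contain $z_1$, which is impossible because they are disjoint. The same holds with $X$ and $Y$ exchanged. So all bonds between $X$ and $Y$ are port bonds. Port glues of horizontal links lie on vertical tile edges and cannot meet those of vertical links. By symmetry, we describe each port bond as if it belonged to a horizontal link.

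\emph{Two partial parts.} Two rods cannot bond with each other, and neither can two collectors. A rod and a collector share at most one bond. So two partial parts do not attach.

\emph{A seeded assembly and a partial rod.} The rod has three port glues and must use two of them. One bond is therefore with a socket of the same kind. This puts the rod in a position that it has in $\Ah$, and (R) holds.

\emph{A seeded assembly and a partial collector.} Two catches, say $i'$ and $j'$, bind to two tips. The tips are less than $b$ apart in each coordinate. Tips of different horizontal channels are more than $b$ apart in some coordinate, so these two are tips $i\ne j$ of a single channel. Then $P_j-P_i=P_{j'}-P_{i'}$, and Lemma~\ref{lem:sidon} gives $(i,j)=(i',j')$. The glue $g_\beta$ ensures that the kinds agree. So the collector is in a position that it has in $\Ah$, and (C) holds.

\emph{Two seeded assemblies.} We show that one port bond already forces an overlap. Suppose a socket of $X$ binds to a base of $Y$. By (R), $Y$ contains a port tile of its own socket for that base. The two sockets occupy the same cell, and both assemblies contain its tile $z_1$.

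Suppose instead that tip $i$ of a channel of $X$ binds to catch $j$ of a channel of $Y$. By (C), $Y$ also contains a tip of its channel. By (R) and closedness, each of $X$ and $Y$ therefore contains two paths of tiles:
\begin{itemize}
\item a path down the wall of its link, which crosses every wall cell except the two end cells from north to south;
\item a path from column 1 to that tip, which stays in one row of cells and crosses columns $2,\dots,L+1$ from west to east.
\end{itemize}
The channel of $X$ is displaced from that of $Y$ by $P_j-P_i$. If $i=j$, the two walls coincide along the channel, and the assemblies overlap. If $i<j$, the wall of $X$ lies in column $x_j-x_i\in[3,b)$ of the link of $Y$. The vertical displacement is less than $b$, and rods lie in the middle third of a channel. So this wall extends both above and below the row of the second path of $Y$. In one cell, a north--south path of $X$ then meets a west--east path of $Y$. The case $i>j$ is symmetric.
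\end{proof}

\begin{lemma}\label{lem:directed}
Every producible assembly is a translate of a unit, a partial part or a seeded assembly. The system $\Gamma$ is directed, with terminal assembly $\Ah$.
\end{lemma}
\begin{proof}
The first claim follows by induction from Lemmas~\ref{lem:units} and~\ref{lem:rooted}. So there are finitely many producible species, and none is larger than $\Ah$.

Order the tiles of $\Ah$ so that arrows go forward, each socket precedes its rod, and the rods of a channel precede its collector. Such an order exists, as we can take the links one after another and then the cells outside them. An incomplete partial part can grow by its first missing tile, so whole parts are producible. Consider the first missing tile of a seeded assembly other than $\Ah$. If it is not a root tile, it can attach. If it is a root tile, the region of its part is empty and the whole part can attach. Hence $\Ah$ is producible and terminal, and no other seeded assembly is terminal.

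Following this procedure from $s$ uses every part and every non-root tile type, so none of them is terminal. A domino can be used in place of its first tile, so it is not terminal either.
\end{proof}

\subsection{The System Is Fast}

As in~\cite{CD}, we make the tiles that start large assemblies rare, so that the other tiles are not used up. Let $\gamma=1/(4|T|)$. Give concentration $\gamma$ to each type with two weak inputs and $2\gamma$ to each type with a strong input. Give concentration $\gamma/(32|\Pi|)$ to the root tile of each part $\Pi$, and $\gamma/(128n^4)$ to $s$. The total is at most 1. Put
\[\theta=\frac{10\ln n}{\gamma},\qquad \Delta=9\lambda^2\theta,\qquad t_0=\theta\max_\Pi|\Pi|.\]
Then $\Delta=\polylog n$ and $t_0=O(L\Delta)$.

An empty non-root position of a rooted assembly is \emph{ready} if the tails of all its arrows are present. We repeatedly use the following bound. If an event has rate at least $\rho$ from some stopping time until it occurs, then it waits longer than $(5\ln n)/\rho$ with probability at most $n^{-5}$.

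\begin{lemma}\label{lem:supply}
At all times, each ready position is filled at rate at least $\gamma/2$. At all times $t\ge t_0$, each whole part $\Pi$ has concentration at least $\gamma/(64|\Pi|)$.
\end{lemma}
\begin{proof}
Charge each tile of a rooted assembly to the root tile of its part, or to $s$ if it lies in no part. The total concentration of tiles in rooted assemblies is then at most $12\gamma/32+n^2C(s)<\gamma/2$.

A type with two weak inputs therefore has concentration at least $\gamma/2$ in units, either alone or as the first tile of its domino. Both forms can attach at a ready position. A type with a strong input loses at most a further $\gamma$ to free dominoes, so it has concentration at least $\gamma/2$ as a single tile. This proves the first claim.

Let $r$ be the root tile of $\Pi$. A partial copy of $\Pi$ contains $r$ once and reacts only with units and seeded assemblies. By~\eqref{eq:ode}, the numbers $c_t(X)/C(r)$, for partial copies $X$ of $\Pi$, are the state probabilities of a Markov chain that starts at $r$. The chain grows by attaching units, and it is killed when it attaches to a seeded assembly. A seeded assembly contains at most $n^2$ copies of $r$, so the probability of being killed is at most $n^2C(s)/C(r)\le1/4$.

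Except with probability $n^{-3}$, no position stays ready for longer than $\theta$ while the chain is alive. In that case the chain is complete or killed by time $\theta|\Pi|$. So for $t\ge t_0$ we have $c_t(\Pi)\ge(3/4-n^{-3})\,C(r)\ge C(r)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Lemma~\ref{lem:directed}, only the time bound remains. Start the process in any seeded state, at any time at least $t_0$. Say that a part has \emph{arrived} if its root tile is present. Lemma~\ref{lem:supply} gives the following bounds, each of which fails with probability at most $n^{-5}$. A wait that is already under way is measured from the starting time.
\begin{enumerate}
\item A ready position is filled within time $\theta$.
\item Once its socket is complete, a rod arrives within time $O(L\Delta)$.
\item Once all sockets of a channel are complete, its first and second rods each arrive within a further time $O(L\Delta/p)=O(b\Delta)$. Indeed, until two rods have arrived, at least $p-1$ sockets are free to accept a whole rod.
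\item Once two tips of a channel are complete, its collector arrives within time $O(b\Delta)$.
\end{enumerate}
There are at most $2n^2$ such waits, so all the bounds hold with probability at least $1/2$. Assume that they do.

A cell has at most $9\lambda^2$ tiles. It is therefore complete within time $\Delta$ after its parent is complete. For a reader the same holds once its two signal cells are complete, and for a root cell once its root tile is present.

Consider a link whose entry has a complete parent. All its sockets are complete within time $(2H+b)\Delta$. Two rods arrive in each channel within a further time $O(b\Delta)$. The arriving rods may be partial, but a tip is a child of the root cell, so the two tips are complete after at most $2\Delta$ more. Each collector arrives within a further time $O(b\Delta)$ and is complete after at most $6b\Delta$ more. The reader column then takes time at most $H\Delta$. So the exit is complete after time $O(H\Delta)$ in total.

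Every exit is reached from the seed through at most $2K$ links. Hence all exits and sockets are complete after time $O(KH\Delta)$. The missing rods arrive and finish within a further time $O(L\Delta)$. Every other cell is within $O(W)$ generations of a complete cell. So $\Ah$ is complete after time $t_1=O((KH+W)\Delta)$.

This holds with probability at least $1/2$ from every seeded state, so the assembly time is at most $t_0+2t_1$. Finally,
\[KH\le\frac{n}{L}\cdot3b(\ell+1)=O\Big(\frac{n\log n}{p}\Big)=O(n^{5/7}\log n),\qquad W=O(p^{5/2})=O(n^{5/7}).\qedhere\]
\end{proof}

\section{Impossibility Results}\label{sec:lower}

\subsection{Slow Diffusion Removes the Speedup}

The construction above relies on a rod reacting as readily as a single tile. We now let each assembly diffuse at a rate inversely proportional to its diameter. We call the rate constants \emph{diffusion-limited} if
\[\kappa(A,B)\le\frac1{\diam A}+\frac1{\diam B}\qquad\text{for all }A,B.\]

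We use the main theorem of~\cite{CDMRS}. It states that if a producible assembly intersects a nonzero translate of itself, and the two agree on every tile in the intersection, then arbitrarily large assemblies are producible.

Fix a directed system and a position for its terminal assembly $\Ah$. Let $\mathcal B$ be the set of producible subassemblies of $\Ah$. Copies of one species in different positions are different members of $\mathcal B$.

\begin{lemma}\label{lem:sparse}
Let $Q$ be an $r\times r$ square of positions, and let $d\ge\max(1,r-1)$. At every time, the members $B\in\mathcal B$ that meet $Q$ and have $\diam B\ge d$ satisfy $\sum_B c_t(B)\le4r/d$.
\end{lemma}
\begin{proof}
Two copies of one species in $\Ah$ agree wherever they intersect, so by the theorem just quoted they are disjoint. Hence each species is counted at most once among the members of $\mathcal B$ that cover a given position $x$. Conservation of tiles gives $\sum_{B\ni x}|B|\,c_t(B)\le1$. Each $B$ in the statement has at least $d$ tiles and covers one of the at most $4r$ boundary positions of $Q$.
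\end{proof}

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be a directed system, at any temperature, whose terminal assembly has diameter $D$ and contains the seed $s$ exactly once. For all concentrations and all diffusion-limited rate constants, the assembly time is $\Omega(D/\log^3D)$.
\end{theorem}
\begin{proof}
The proof is a path count of the kind used for greedy lattice animals~\cite{CGGK}. Assume $D>8$. Put $\Lambda=\lfloor\log_2D\rfloor+1$ and $t^*=D/(10^8\Lambda^3)$. We show that $X_{t^*}\ne\Ah$ with probability at least $1/2$. Place $\Ah$ with its seed at the origin. Since $s$ occurs only once, $X_t$ and all assemblies that attach to it belong to $\mathcal B$.

\paragraph{Early Growth.} Let $\sigma$ be the first time at which $\diam X_t\ge D/8$. Before then, write $r=\diam X_t$. Any assembly that attaches meets a fixed square of side $r+2\le3r$. By Lemma~\ref{lem:sparse}, those of diameter at least $D/8$ have total concentration at most $96r/D$. Their rate constants are at most $2/r$, so they attach at total rate at most $192/D$. Thus, except with probability $192t^*/D<1/4$, either $\sigma>t^*$ or $\diam X_\sigma<D/4$.

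In the first case $X_{t^*}\neq\Ah$. In the second case, condition on the process up to time $\sigma$. Choose a position $x^*$ of $\Ah$ at $\ell_\infty$ distance at least $D/4$ from $X_\sigma$. It suffices to show that $x^*$ is covered by time $t^*$ with probability at most $1/4$.

\paragraph{Chains of Attachments.} After time $\sigma$ we have $\kappa(X_t,B)\le9/\diam B$. We may therefore give each $B\in\mathcal B$ an independent Poisson clock of rate $9c_t(B)/\diam B$, and let $B$ attach only when its clock rings.

Suppose $x^*$ is covered by time $t^*$. Let $B_1$ be the piece that covered it. Let $B_2$ be an earlier piece adjacent to $B_1$, and continue in this way until reaching a piece adjacent to $X_\sigma$. The diameters of these pieces sum to at least $D/4$. Keep the shortest initial segment with this property. Its diameters sum to at most $2D$.

There are $\Lambda$ powers of two $r\le D$. For one of them, the pieces of the segment with $r\le\diam B<2r$ have diameters summing to at least $D/(4\Lambda)$. Their number is then at least
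\[m=\lceil a_r\rceil,\qquad\text{where }a_r=\frac{D}{8\Lambda r}.\]
Take the first $m$ of these pieces. Their clocks ring in reverse order during $(\sigma,t^*]$. We can also choose one position in each so that the tour from $x^*$ through these positions has $\ell_\infty$ length at most $2D$.

\paragraph{Counting.} Fix $r$ and partition the plane into $r\times r$ squares. The squares containing the $m$ chosen positions are specified by $2m$ integer increments. The absolute values of these increments sum to at most $4D/r+2m\le34\Lambda m$. So the number of possible sequences of squares is at most
\[2^{2m}\binom{34\Lambda m+2m}{2m}\le(100\Lambda)^{2m}.\]
By Lemma~\ref{lem:sparse}, the clocks of the pieces of diameter at least $r$ that meet a given square have total rate at most $36/r$. For a given sequence of squares, the expected number of suitably ordered $m$-tuples of rings is therefore at most
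\[\frac{(36t^*/r)^m}{m!}\le\Big(\frac{100t^*}{rm}\Big)^m.\]
Put $\varepsilon=0.08$. The probability that such a tuple exists at scale $r$ is at most
\[\Big(\frac{10^6\Lambda^2t^*}{rm}\Big)^m=\Big(\frac{\varepsilon a_r}{m}\Big)^m.\]
The numbers $a_r$ form a geometric progression with ratio 2. The scales with $a_r\le1$ have $m=1$ and contribute at most $2\varepsilon$ in total. The other scales have distinct values $m\ge2$ and contribute at most $\sum_{m\ge2}\varepsilon^m<\varepsilon$. The sum is less than $1/4$, as required. Hence the assembly time is at least $t^*/2$.
\end{proof}

\section{Future Work}\label{sec:future}

The optimal exponent for directed systems with uniform rate constants remains to be determined. Within our design, the collector cannot be made asymptotically smaller. If $p$ points with distinct differences lie in a connected set of $b$ cells, then a tour of a spanning tree joins them by $p-1$ distinct vectors of total length at most $2b$. This forces $b=\Omega(p^{3/2})$. A better exponent might come from allowing several positions for the collector, all consistent with the same terminal assembly.

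Our system uses $\polylog n$ tile types. We do not know whether a directed system can run in sublinear time with the $O(\log n/\log\log n)$ types that suffice for linear time~\cite{ACGH}.

Theorem~\ref{thm:lower} leaves two questions. Can the factor $\log^3D$ be removed? Does the bound hold without directedness? Lemma~\ref{lem:sparse} relies on all pieces fitting into one terminal assembly, so the second question seems to need a different argument.

\end{document}
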